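\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\df}{\mathrm{d}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Stable surfaces in three-spheres with minimal equators]{Stable constant mean curvature surfaces in three-spheres with minimal equators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Riemannian metrics on $\Sp^3$ for which all equators are minimal. This family contains the homogeneous metrics, but its general member is not homogeneous, and no curvature assumption is made. We show that none of these metrics admits a closed stable surface of constant mean curvature, and that the projective planes are the only closed stable minimal surfaces in the quotient $\RP^3$, one-sided surfaces included. The same classification holds for complete embedded minimal surfaces and for complete immersed surfaces of subexponential area growth. In particular, the theorems of Frankel and Lawson on minimal surfaces in positive Ricci curvature are valid for all these metrics. The proofs rely on nine projective vector fields that play the role of the missing Killing fields.
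\end{abstract}

\maketitle

\section{Introduction}

Much of the global theory of minimal surfaces in the round sphere $\Sp^3$ comes from the absence of stable examples. Simons~\cite{Simons} proved that every closed minimal submanifold of a round sphere is unstable, and Ohnita~\cite{Ohnita} showed that the closed stable minimal submanifolds of the round projective space $\RP^n$ are its projective subspaces. For two-sided surfaces, instability is an immediate consequence of positive Ricci curvature, and so are Frankel's intersection theorem~\cite{Frankel} and Lawson's unknottedness theorem~\cite{Lawson}. One-sided surfaces are more delicate because constants are not admissible test functions. It is natural to ask which of these results survive in three-spheres that share the projective geometry of the round one but not its curvature.

We will deal with the metrics on $\Sp^3$ \emph{with minimal equators}, that is, those for which every great sphere is a minimal surface. Building on work of Hangan~\cite{Hangan}, Ambrozio, Marques and Neves~\cite{AMN} parametrized them by the algebraic curvature tensors of $\R^4$ with positive sectional curvature. Up to scaling and projective transformations they depend on four parameters, whereas the homogeneous metrics, which all belong to the family, depend on two. Their scalar curvature can be negative, as it is for Berger spheres with long fibers. The survey~\cite{Ambrozio} proposes the study of their geometry and collects what is known: the equators have equal area and index one, and they are the only immersed minimal spheres by a theorem of G\'alvez and Mira~\cite{GM}. These metrics descend to $\RP^3$, where the projective planes are stable. As far as we know, it was open whether they admit stable surfaces of any other topology.

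More information is available in the homogeneous case. Closed two-sided stable surfaces are then easily excluded by means of Killing fields, and Meeks, Mira, P\'erez and Ros have conjectured that there are no complete two-sided stable surfaces of constant mean curvature ($H$-surfaces in the sequel), see~\cite{MP}. This is known for positive scalar curvature~\cite{Rosenberg} and for parabolic surfaces in Berger spheres~\cite{MPRo}. Killing fields do not exclude one-sided surfaces. Torralbo and Urbano~\cite{TU} ruled out closed stable minimal surfaces in the Berger spheres whose fibers are shortened by a factor $\tau$ with $\frac13<\tau^2\leq1$. Minimal projective planes and systoles of homogeneous projective spaces have been studied in~\cite{MMPR,AM,Wheeler}.

In this work, we classify the closed stable $H$-surfaces for every metric with minimal equators: there are none in $\Sp^3$, and the only ones in $\RP^3$ are the projective planes (see Theorem~\ref{thm:closed}). The argument belongs to the trace method of Simons, Lawson--Simons~\cite{LS} and Ohnita, who add up the second variation over a finite-dimensional space of ambient vector fields. As in the round $\RP^3$, our fields will be infinitesimal projective transformations. The new point is a choice of weights, adapted to the metric, for which the resulting nine fields $Y_i$ satisfy
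\[\textstyle\sum_{i=1}^9 Y_i\otimes\Lie_{Y_i}g=0.\]
This identity, proved in Section~\ref{sec:fields}, would be trivial if the $Y_i$ were Killing fields. Together with the minimality of the equators, it implies that the normal components $\psi_i$ of the $Y_i$ satisfy $\sum_i\psi_iL\psi_i=0$ at each point of any $H$-surface, $L$ being the Jacobi operator.

Since this equation is pointwise, it also applies to noncompact surfaces. We will see that the bottom of the spectrum of a complete noncompact stable $H$-surface is bounded below by a positive constant that depends only on the ambient metric, so its area grows exponentially (see Theorem~\ref{thm:gap}). In Section~\ref{sec:embedded}, we show that complete embedded minimal surfaces of bounded curvature are compact, which extends the classification to complete embedded stable minimal surfaces with no growth assumption. We also deduce the Frankel and Lawson theorems and the nonexistence of foliations by surfaces of constant mean curvature. Our arguments do not rule out complete immersed stable surfaces of exponential growth, so the conjecture in~\cite{MP} is not settled in full. They do not apply to higher-dimensional spheres either.

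\section{Preliminaries}\label{sec:preliminaries}

Let $\Sp^3$ be the unit sphere of $(\R^4,\langle\cdot,\cdot\rangle)$. Given an algebraic curvature tensor $R$ on $\R^4$, we abbreviate $R(x,v)=R(x,v,x,v)$, which is a quadratic form in $x\wedge v$ that determines $R$. We say that $R$ is \emph{positive} if $R(x,v)>0$ whenever $x\wedge v\neq0$. In that case, we define two Riemannian metrics on $\Sp^3$ by
\begin{equation}\label{eqn:gR}
(k_R)_x(v,v)=R(x,v),\qquad g_R=\frac{k_R}{D_R},
\end{equation}
where the function $D_R$ is the determinant of $k_R$ with respect to the round metric. We will use the following classification, see~\cite{AMN} or~\cite[\S2]{Ambrozio}:
\begin{quote}
\emph{A metric on $\Sp^3$ has minimal equators if and only if it equals $g_R$ for some positive $R$.}
\end{quote}

Each $\Lambda\in\SL(4,\R)$ defines a projective transformation $\phi_\Lambda(x)=\Lambda x/|\Lambda x|$ of $\Sp^3$, whose round Jacobian is $|\Lambda x|^{-4}$. Since $\phi_\Lambda^*k_R=|\Lambda x|^{-4}k_{\Lambda^*R}$, we get $D_R\circ\phi_\Lambda=|\Lambda x|^{-4}D_{\Lambda^*R}$, whence
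\begin{equation}\label{eqn:equivariance}
\phi_\Lambda^*g_R=g_{\Lambda^*R}.
\end{equation}
The antipodal map is an isometry of $g_R$, and we use the same symbol for the quotient metric on $\RP^3$. From now on, $g$ is a metric with minimal equators and $M$ stands for either $(\Sp^3,g)$ or $(\RP^3,g)$. Positive constants depending only on $g$ are denoted by $c$ and $C$, and may change from line to line.

Surfaces will be connected, immersed and without boundary unless otherwise stated. Let $\Sigma$ be a two-sided $H$-surface in $M$ with unit normal $N$ and second fundamental form $A$, so that $\tr A=2H$. Its Jacobi operator and index form are
\[L=\Delta+|A|^2+\Ric(N,N),\qquad Q(u,w)=-\int_\Sigma uLw,\]
and we write $Q(u)=Q(u,u)$. If $\Sigma$ is deformed with initial velocity $Y$, the derivative of its mean curvature is $\frac12L(g(Y,N))$. We call $\Sigma$ \emph{stable} if $Q(u)\geq0$ for all $u\in C^\infty_c(\Sigma)$, with no volume constraint. A one-sided $H$-surface is necessarily minimal. It is called stable if $Q(u)\geq0$ for all compactly supported functions $u$ on its two-sided double cover that are odd with respect to the deck involution. For all $\varphi\in C_c^\infty(\Sigma)$ and smooth functions $u,w$, integration by parts gives
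\begin{equation}\label{eqn:cutoff}
Q(\varphi u,\varphi w)=\int_\Sigma\Bigl(uw|\nabla\varphi|^2-\varphi^2wLu+\varphi\,g(\nabla\varphi,u\nabla w-w\nabla u)\Bigr).
\end{equation}

Complete stable minimal surfaces in $\R^3$ are planes, by~\cite{dCP,FCS,Pogorelov} in the two-sided case and by Ros~\cite{Ros} in the one-sided case. By the usual blow-up argument and elliptic regularity, it follows that
\begin{equation}\label{eqn:estimates}
|A|+|\nabla A|\leq C\quad\text{on every complete stable minimal surface in }M.
\end{equation}

\section{Projective vector fields}\label{sec:fields}

We identify $\R^4$ with the quaternions and denote by $e_1,e_2,e_3$ the imaginary units. For $a,b\in\{1,2,3\}$, consider
\[\alpha_a(x,v)=\langle e_ax,v\rangle,\qquad \beta_b(x,v)=\langle xe_b,v\rangle,\qquad B_{ab}\,x=e_a\,x\,\overline{e}_b.\]
The six $2$-forms $\alpha_a$ and $\beta_b$ are a basis of $\Lambda^2(\R^4)^*$. Fixing $x\in\Sp^3$, each of the triples $\{\alpha_a\}$ and $\{\beta_b\}$ becomes a basis of $T_x^*\Sp^3$. The nine endomorphisms $B_{ab}$ are traceless symmetric involutions. They are pairwise orthogonal with norm $2$, and hence form a basis of the space of traceless symmetric endomorphisms.

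The derivative at $s=0$ of $\alpha_{a'}(e^{sB_{ab}}x,e^{sB_{ab}}v)$ equals $-\langle(e_{a'}e_a+e_ae_{a'})xe_b,v\rangle$, and there is a similar expression for $\beta_{b'}$. Therefore, denoting by a dot the derivative of the pullback by $e^{sB_{ab}}$ at $s=0$, we have
\begin{equation}\label{eqn:dot}
\dot\alpha_{a'}=2\delta_{aa'}\,\beta_b,\qquad \dot\beta_{b'}=2\delta_{bb'}\,\alpha_a.
\end{equation}

Our first step is to make $R$ an Einstein tensor by a linear change of coordinates, and then put it in the normal form of Singer and Thorpe~\cite{ST}.

\begin{lemma}\label{lem:normal}
If $R$ is positive, then there is $\Lambda\in\SL(4,\R)$ such that
\begin{equation}\label{eqn:normal}
\Lambda^*R=\sum_{a=1}^3p_a\alpha_a^2+\sum_{b=1}^3q_b\beta_b^2,
\end{equation}
where the real numbers $p_a$ and $q_b$ satisfy $p_a+q_b>0$ for all $a$ and $b$.
\end{lemma}

\begin{proof}
Define $S(R)=\sum_{i<j}R(f_i,f_j)$, where $\{f_i\}$ is an orthonormal basis of $\R^4$. If $s_1\geq\dots\geq s_4$ are the singular values of $\Lambda\in\SL(4,\R)$, the positivity of $R$ shows that $S(\Lambda^*R)$ is at least a fixed positive multiple of $(s_1s_2)^2$. A bound $s_1s_2\leq K$ implies that $s_2^2\geq s_3s_4\geq K^{-1}$, so $s_1\leq K^{3/2}$. This means that $\Lambda\mapsto S(\Lambda^*R)$ is proper and attains its minimum. We can assume that it does so at the identity.

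Write
\[R=\sum P_{aa'}\alpha_a\alpha_{a'}+\sum P'_{bb'}\beta_b\beta_{b'}+2\sum E_{ab}\alpha_a\beta_b,\]
with $P$ and $P'$ symmetric. Note that $S(\alpha_a\alpha_{a'})=2\delta_{aa'}$, $S(\beta_b\beta_{b'})=2\delta_{bb'}$ and $S(\alpha_a\beta_b)=0$. By~\eqref{eqn:dot}, the derivative of $S$ in the direction of $B_{ab}$ is $16E_{ab}$, so $E=0$. The maps $x\mapsto ux\overline w$, with $u$ and $w$ unit quaternions, rotate the triples $\{\alpha_a\}$ and $\{\beta_b\}$ independently, so one of them diagonalizes both $P$ and $P'$.

Finally, take a unit vector $x$ with $B_{ab}x=x$ and set $v=e_ax=xe_b$. Then $\alpha_{a'}(x,v)=\delta_{aa'}$ and $\beta_{b'}(x,v)=\delta_{bb'}$, whence $p_a+q_b=R(x,v)>0$.
\end{proof}

In view of~\eqref{eqn:equivariance}, we can and will assume that $g=g_R$ with $R$ given by the right-hand side of~\eqref{eqn:normal}. The left-invariant metrics correspond to $p_1=p_2=p_3=0$. The flow $\phi_{\exp(sB_{ab})}$ is generated by the vector field $V_{ab}(x)=B_{ab}x-\langle B_{ab}x,x\rangle x$, and we define
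\begin{equation}\label{eqn:Y}
Y_{ab}=\frac{V_{ab}}{\sqrt{p_a+q_b}}.
\end{equation}
These nine fields descend to $\RP^3$, and will also be denoted by $Y_1,\dots,Y_9$.

\begin{lemma}\label{lem:identity}
At every point $x\in\Sp^3$, the following assertions hold:
\begin{enumerate}[label=\emph{(\alph*)}]
\item The tensors $\Lie_{Y_i}g$ span the space of symmetric bilinear forms on $T_x\Sp^3$.
\item $\sum_{i=1}^9g(Y_i,w)\,\Lie_{Y_i}g=0$ for all $w\in T_x\Sp^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eqn:dot}, the derivative of $R$ along $e^{sB_{ab}}$ is $\dot R=4(p_a+q_b)\alpha_a\beta_b$. Consider the linear map $\mathcal P(m)=m-(\tr_gm)\,g$ on symmetric bilinear forms, which is invertible because $\tr_g\mathcal P(m)=-2\tr_gm$. Differentiating~\eqref{eqn:gR} and using~\eqref{eqn:equivariance}, we obtain
\begin{equation}\label{eqn:lie}
\Lie_{V_{ab}}g=\frac{\dot k_R-(\tr_{k_R}\dot k_R)\,k_R}{D_R}=\frac{4(p_a+q_b)}{D_R}\,\mathcal P(\alpha_a\beta_b).
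\end{equation}
The symmetric products $\alpha_a\beta_b$ of the elements of two bases of $T^*_x\Sp^3$ span all symmetric bilinear forms, which gives item (a).

As for item (b), the weights in~\eqref{eqn:Y} cancel the factor $p_a+q_b$ in~\eqref{eqn:lie}, so that
\[\sum_{a,b}g(Y_{ab},w)\,\Lie_{Y_{ab}}g=\frac4{D_R}\,\mathcal P\Bigl(\sum_{a,b}g(V_{ab},w)\,\alpha_a\beta_b\Bigr).\]
If $v\in T_x\Sp^3$, then $v\overline x$ and $\overline xv$ are imaginary, with $v\overline x=\sum_a\alpha_a(x,v)e_a$ and $\overline xv=\sum_b\beta_b(x,v)e_b$. Therefore,
\[\sum_{a,b}\alpha_a(x,v)\beta_b(x,v)\,B_{ab}x=(v\overline x)\,x\,(\overline vx)=|v|^2x.\]
This vector is normal to $\Sp^3$, whence $\sum_{a,b}\alpha_a(x,v)\beta_b(x,v)V_{ab}(x)=0$ for all $v\in T_x\Sp^3$, and item (b) follows.
\end{proof}

\begin{remark}
Along a geodesic $\gamma$ of $g$, the derivative of $\sum_ig(Y_i,\gamma')^2$ equals $\sum_ig(Y_i,\gamma')(\Lie_{Y_i}g)(\gamma',\gamma')=0$. Hence, $\sum_iY_i\otimes Y_i$ defines a Killing tensor of $g$, even though $g$ need not be homogeneous.
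\end{remark}

Let $\Sigma$ be a two-sided surface in $M$ with $g$-unit normal $N$. We denote by $\nu$ the round unit normal such that $\mu=\langle N,\nu\rangle>0$, and by $\sigma$ the round second fundamental form with respect to $\nu$. Observe that $g(w,N)=\langle w,\nu\rangle/\mu$ for all $w$, so $\mu$ is the $g$-norm of the covector $\langle\cdot,\nu\rangle$. Define
\[\psi_i=g(Y_i,N),\qquad \Psi=(\psi_1,\dots,\psi_9):\Sigma\to\R^9,\qquad F=|\Psi|.\]

\begin{lemma}\label{lem:jacobi}
If $\Sigma$ has constant mean curvature $H$, then:
\begin{enumerate}[label=\emph{(\alph*)}]
\item $\sum_{i=1}^9\psi_iL\psi_i=0$.
\item $c\leq F\leq C$ and $LF\geq c\,(1+|\sigma|^2)$.
\item If $H=0$, then $\sum_{i=1}^9(L\psi_i)^2\geq c\,|\sigma|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma$ be the difference between the Levi-Civita connections of $g$ and of the round metric, which is a tensor. Then $\mu A=\sigma+\langle\Gamma,\nu\rangle$ on $T\Sigma$. The last term depends only on the tangent plane. Its $g$-trace is zero because the equator tangent to $\Sigma$ at the given point is minimal and has $\sigma=0$. This means that the mean curvature of any surface, for any metric with minimal equators, is given by
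\begin{equation}\label{eqn:H}
2H=\mu^{-1}\tr_{g|_\Sigma}\sigma.
\end{equation}

Let $\phi_s$ be the flow of $Y_i$ and write $h_i=\Lie_{Y_i}g$. The mean curvature of $\phi_s(\Sigma)$ with respect to $g$ is that of $\Sigma$ with respect to $\phi_s^*g$. The latter metric has minimal equators, so we can differentiate~\eqref{eqn:H} with $\nu$ and $\sigma$ fixed. Since $\frac{\df}{\df s}\big|_{s=0}\,\mu=-\frac12\mu\,h_i(N,N)$, we reach
\begin{equation}\label{eqn:Lpsi}
L\psi_i=H\,h_i(N,N)-\mu^{-1}g(h_i|_{T\Sigma},\sigma).
\end{equation}
At each point, the right-hand side is a fixed linear functional applied to $h_i$, and no derivatives of $h_i$ appear. Since $\sum_i\psi_ih_i=0$ by Lemma~\ref{lem:identity}(b), we get item (a). If $H=0$, then~\eqref{eqn:Lpsi} and Lemma~\ref{lem:identity}(a) show that $\sum_i(L\psi_i)^2$ is a positive definite quadratic form in $\sigma$. It depends continuously on the tangent plane, so item (c) follows by compactness.

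It remains to prove item (b). We have $\Psi=\mu^{-1}W\Theta$, where $W$ is the constant diagonal matrix with entries $(p_a+q_b)^{-1/2}$ and $\Theta=(\langle B_{ab}x,\nu\rangle)_{a,b}\in\R^9$. Write $y\odot z=\frac12(y\otimes z+z\otimes y)$. Then $\Theta$ is twice the coordinate vector of the traceless tensor $x\odot\nu$ in the orthonormal basis $\{\frac12B_{ab}\}$. In particular, $|\Theta|^2=2$ and $c\leq F\leq C$. If $v$ is tangent to $\Sigma$, the tensors $v\odot\nu$ and $x\odot\df\nu(v)$ are traceless and mutually orthogonal, whence
\[|\df\Theta(v)|^2=2|v|^2+2|\df\nu(v)|^2.\]
The map $G=\Psi/F=W\Theta/|W\Theta|$ is the composition of $\Theta/\sqrt2$ with a fixed diffeomorphism of $\Sp^8$, so $|\nabla G|^2\geq c\,(1+|\sigma|^2)$. Finally, $|G|=1$ and item (a) yield
\[0=\langle G,L(FG)\rangle=LF+F\langle G,\Delta G\rangle=LF-F|\nabla G|^2,\]
and we are done.
\end{proof}

\section{Closed and complete stable surfaces}\label{sec:stable}

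If $\Sigma$ is one-sided, Lemma~\ref{lem:jacobi} applies to its two-sided double cover, on which the functions $\psi_i$ and $L\psi_i$ are odd. In that case, integrals will be taken on this cover, to which functions on $\Sigma$ lift as even functions. By~\eqref{eqn:cutoff} and Lemma~\ref{lem:jacobi}(a), every $\varphi\in C_c^\infty(\Sigma)$ satisfies
\begin{equation}\label{eqn:trace}
\sum_{i=1}^9Q(\varphi\psi_i)=\int F^2|\nabla\varphi|^2.
\end{equation}
On the other hand, if $\Sigma$ is two-sided and stable, then $Q(\varphi F)\geq0$. Using~\eqref{eqn:cutoff} and Lemma~\ref{lem:jacobi}(b), we get
\begin{equation}\label{eqn:two-sided}
\int_\Sigma|\nabla\varphi|^2\geq c\int_\Sigma(1+|\sigma|^2)\varphi^2\qquad\text{for all }\varphi\in C_c^\infty(\Sigma).
\end{equation}

\begin{theorem}\label{thm:closed}
Let $g$ be a metric with minimal equators and let $H\in\R$.
\begin{enumerate}[label=\emph{(\alph*)}]
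\item There are no closed stable $H$-surfaces, either one-sided or two-sided, immersed in $(\Sp^3,g)$.
\item A closed $H$-surface immersed in $(\RP^3,g)$ is stable if and only if it is a projective plane with multiplicity one.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Sigma$ be a closed stable $H$-surface in $M$. Taking $\varphi=1$ in~\eqref{eqn:two-sided} shows that $\Sigma$ cannot be two-sided, so it is one-sided and minimal. Each $Q(\psi_i)$ is nonnegative and their sum is zero by~\eqref{eqn:trace}, so they all vanish. Since $L\psi_i$ is odd, stability gives
\[0\leq Q(\psi_i+tL\psi_i)=-2t\int(L\psi_i)^2+t^2Q(L\psi_i)\qquad\text{for all }t\in\R,\]
whence $L\psi_i=0$ for all $i$. Lemma~\ref{lem:jacobi}(c) implies that $\sigma=0$, so $\Sigma$ covers an equator of $\Sp^3$ or a projective plane of $\RP^3$. The only one-sided surfaces among these coverings are the projective planes themselves.

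Conversely, the equators have index one~\cite{AMN,Ambrozio}. Their first Jacobi eigenfunction is even, so $Q$ is nonnegative on odd functions and the projective planes are stable.
\end{proof}

We will now consider noncompact surfaces. Let $\lambda_1(\Sigma)$ be the bottom of the spectrum of the Laplacian, i.e., the infimum of $\int_\Sigma|\nabla\varphi|^2/\int_\Sigma\varphi^2$ among nonzero $\varphi\in C^\infty_c(\Sigma)$. Recall that $\lambda_1(\Sigma)=0$ if $\Sigma$ is parabolic or has subexponential intrinsic area growth.

\begin{theorem}\label{thm:gap}
There is $c>0$, depending only on $g$, such that every complete noncompact stable $H$-surface $\Sigma$ immersed in $M$ satisfies $\lambda_1(\Sigma)\geq c$. In particular, Theorem~\ref{thm:closed} remains valid for complete surfaces that are parabolic or have subexponential area growth.
\end{theorem}

\begin{proof}
If $\Sigma$ is two-sided, this is~\eqref{eqn:two-sided}, so we will assume that $\Sigma$ is one-sided and minimal. Write $\chi_i=L\psi_i$ and denote the $L^2$-norm by $\|\cdot\|$. By~\eqref{eqn:estimates} and~\eqref{eqn:Lpsi}, the quantities $\sigma$, $\psi_i$, $\chi_i$ and their first derivatives are bounded by $C$.

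Let $\varphi\in C_c^\infty(\Sigma)$. Stability and~\eqref{eqn:trace} give $0\leq Q(\varphi\psi_i)\leq C\|\nabla\varphi\|^2$, and we also have $Q(\varphi\chi_i)\leq C(\|\varphi\|+\|\nabla\varphi\|)^2$. As $Q$ is nonnegative on odd functions, the Cauchy--Schwarz inequality applies to $Q(\varphi\psi_i,\varphi\chi_i)$. Together with~\eqref{eqn:cutoff}, it yields
\[\int\varphi^2\chi_i^2\leq C\|\nabla\varphi\|\bigl(\|\varphi\|+\|\nabla\varphi\|\bigr).\]
Adding in $i$ and using Lemma~\ref{lem:jacobi}(c), we find that
\begin{equation}\label{eqn:gap1}
\int|\sigma|^2\varphi^2\leq C\|\nabla\varphi\|\bigl(\|\varphi\|+\|\nabla\varphi\|\bigr).
\end{equation}

In the rest of the proof, we endow $\Sigma$ with the metric induced by the round one, which only changes the constants. This metric is complete, has bounded geometry, and its Gauss curvature is $1+\det\sigma\geq1-\frac12|\sigma|^2$. Since $\Sigma$ is noncompact, each $p\in\Sigma$ is the origin of a minimizing geodesic of length $5>\pi\sqrt2$. By the Bonnet--Myers argument, the curvature is less than $\frac12$ at some point $q$ of this geodesic, whence $|\sigma(q)|>1$. The bound on $\nabla\sigma$ gives $r\in(0,\frac12)$, depending only on $g$, such that $|\sigma|\geq\frac12$ on the disk $D(q,r)$. We also take $2r$ smaller than the uniform lower bound on the injectivity radius.

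Join $p$ to $q$ by a chain of at most $5/r+2$ points of the geodesic, consecutive ones being at distance at most $r$. The Poincar\'e inequality on the disks of radius $2r$ centered at these points gives
\[\int_{D(p,r)}\varphi^2\leq C\int_{D(p,6)}\bigl(|\sigma|^2\varphi^2+|\nabla\varphi|^2\bigr).\]
Disks of radius $r$ have area at least $c$ and disks of radius $6$ have area at most $C$. Integrating in $p$ and using~\eqref{eqn:gap1}, we get $\|\varphi\|^2\leq C\|\nabla\varphi\|(\|\varphi\|+\|\nabla\varphi\|)$, whence $\|\varphi\|\leq C\|\nabla\varphi\|$.
\end{proof}

\section{Embedded minimal surfaces}\label{sec:embedded}

For embedded minimal surfaces, the growth assumption can be removed. We will need two results on laminations. On the one hand, Meeks, P\'erez and Ros~\cite{MPR} proved that the two-sided cover of any limit leaf of a codimension-one $H$-lamination is stable. On the other hand, every codimension-one foliation of $\Sp^3$ has a Reeb component, and hence a compact leaf. This is due to Novikov~\cite{Novikov}, and to Solodov~\cite{Solodov} for topological foliations.

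\begin{theorem}\label{thm:embedded}
Let $g$ be a metric with minimal equators. Every complete embedded minimal surface in $(\Sp^3,g)$ with bounded second fundamental form is compact.
\end{theorem}

\begin{proof}
Assume that such a surface is not compact. Its closure is a minimal lamination with complete leaves that satisfy the same curvature bound, and the limit leaves form a nonempty closed sublamination $\mathcal F$, see~\cite{MR,MPR}. By~\cite{MPR} and Theorem~\ref{thm:closed}, no leaf of $\mathcal F$ is compact. In particular, $\mathcal F\neq\Sp^3$ by Novikov's theorem. We will reach a contradiction by finding a compact leaf at the boundary of $\Sp^3-\mathcal F$. In this proof, constants may also depend on the curvature bound.

Let $\widehat{\mathcal F}$ be the disjoint union of the two-sided covers of the leaves, whose points $p$ come with a unit normal $N_p$, and define
\[u(p)=\inf\{t>0:\exp_p(tN_p)\in\mathcal F\}\in[0,\infty].\]
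The leaves are disjoint and have bounded curvature, so the Harnack inequality and Schauder estimates provide $r,\varepsilon>0$ and $K>1$ with the following standard property:
\begin{itemize}
\item[$(\star)$] If $\exp_p(tN_p)\in\mathcal F$ and $0<t<\varepsilon$, then the leaf through this point contains the normal graph over the disk $D(p,r)\subset\widehat{\mathcal F}$ of a function $v>0$ with $v(p)=t$, $v\leq Kt$, $|\nabla v|+|\nabla^2v|\leq Kv$, and $|Lv|\leq Kv^2$.
\end{itemize}
The last inequality is the minimal surface equation for the graph, whose linearization is $L$. It follows from $(\star)$ that $\{u=0\}$ is open and closed in $\widehat{\mathcal F}$. It is not the whole of $\widehat{\mathcal F}$, as one sees by taking the point of $\mathcal F$ closest to a point of $\Sp^3-\mathcal F$. Hence, $u>0$ on some component $\Sigma$ of $\widehat{\mathcal F}$.

If $p\in\Sigma$ and $u(p)<\varepsilon/K$, then $u$ coincides on $D(p,\frac r2)$ with the function $v$ given by $(\star)$ for $t=u(p)$. Indeed, $u\leq v$ by definition. If $u(q)<v(q)$ at some $q\in D(p,\frac r2)$, the graph given by $(\star)$ at $q$ would stay below that of $v$ and reach $p$, in contradiction with $v(p)=u(p)$. Therefore, $u$ is smooth wherever it is small, and there it satisfies $|\nabla u|\leq Ku$ and $|Lu|\leq Ku^2$.

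Next, we claim that
\begin{equation}\label{eqn:L1}
\int_\Sigma\min\{u,\varepsilon\}<\infty.
\end{equation}
Let $0<t<\min\{u(p),\varepsilon\}/4K$. By $(\star)$, no point of $\mathcal F$ within distance $2t$ of $p$ lies strictly on the side of $D(p,r)$ to which $N_p$ points. If $\varepsilon$ has been chosen small enough, this implies that $p$ is the only point of $\mathcal F$ closest to $\exp_p(tN_p)$. The map $(p,t)\mapsto\exp_p(tN_p)$ is thus injective on the set of such pairs, and its Jacobian is at least $\frac12$. Since $\Sp^3$ has finite volume, we get~\eqref{eqn:L1}.

Consider $f=u/F$ on $\Sigma$. By Lemma~\ref{lem:jacobi}(b), there is $\delta>0$ such that $f$ is smooth in a neighborhood of the closed set $\{f\leq\delta\}$, on which
\[\dv(F^2\nabla f)=FLu-uLF\leq Cu^2-cu<0.\]
Take a smooth concave function $\eta$ on $[0,\infty)$ such that $\eta'>0$ on $[0,\delta)$ and $\eta$ is constant on $[\delta,\infty)$. Then $w=\eta(f)$ is smooth on $\Sigma$, and
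\[\dv(F^2\nabla w)=\eta'(f)\dv(F^2\nabla f)+\eta''(f)F^2|\nabla f|^2\leq0,\]
with strict inequality on $\{f<\delta\}$. Moreover, $|\nabla w|\leq C\min\{u,\varepsilon\}$ is integrable by~\eqref{eqn:L1}. Since $\Sigma$ is complete, integration against cutoff functions with gradient tending to zero shows that $\dv(F^2\nabla w)$ vanishes identically.

We deduce that $f\geq\delta$ on $\Sigma$, so $\Sigma$ has finite area by~\eqref{eqn:L1}. As $\Sigma$ is complete and has bounded second fundamental form, it is compact, which is the desired contradiction.
\end{proof}

\begin{corollary}\label{coro:embedded}
There are no complete embedded stable minimal surfaces in $(\Sp^3,g)$, and the only ones in $(\RP^3,g)$ are the projective planes.
\end{corollary}

\begin{proof}
By~\eqref{eqn:estimates}, the surface has bounded curvature. Theorem~\ref{thm:embedded}, applied to the surface or to a component of its preimage in $\Sp^3$, shows that it is compact. The result now follows from Theorem~\ref{thm:closed}.
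\end{proof}

We conclude with some properties that are usually derived from positive Ricci curvature.

\begin{corollary}\label{coro:consequences}
Let $g$ be any metric on $\Sp^3$ with minimal equators.
\begin{enumerate}[label=\emph{(\alph*)}]
\item Any two closed embedded minimal surfaces intersect, and each of them divides $\Sp^3$ into two handlebodies.
\item The Almgren--Pitts width of $(\Sp^3,g)$ is the least area of a closed embedded minimal surface, and it is attained by a surface of index one.
\item There is no $C^2$ foliation of $(\Sp^3,g)$ by surfaces of constant mean curvature, even if the mean curvature is allowed to vary from leaf to leaf.
\item Isoperimetric regions of $(\Sp^3,g)$ have connected boundary.
\end{enumerate}
\end{corollary}

\begin{proof}
To prove item (a), let $\Sigma$ be a closed embedded minimal surface, possibly disconnected, and let $\Omega$ be the closure of a component of $\Sp^3-\Sigma$. Since $LF>0$, pushing $\partial\Omega$ slightly inwards with speed $F$ produces a strictly mean convex domain $\Omega'$ diffeomorphic to $\Omega$. We minimize area in the isotopy class of a surface parallel to a component of $\partial\Omega'$. By Meeks, Simon and Yau~\cite{MSY}, either the infimum is positive and $\Omega'$ contains a closed stable minimal surface, or the infimum is zero and $\Omega'$ is a handlebody. The first case is excluded by Theorem~\ref{thm:closed}. Therefore, every component of $\Sp^3-\Sigma$ is a handlebody. In particular, each has connected boundary, which forces $\Sigma$ to be connected.

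As for item (b), Mazet and Rosenberg~\cite[Thm.~A]{MaR} showed that the least area of a closed embedded minimal surface in a closed oriented $3$-manifold (one-sided surfaces being counted twice) is attained either by a stable surface or by an index one surface whose area is the width. Theorem~\ref{thm:closed} excludes the first option.

A foliation as in item (c) has a Reeb component. Its inner leaves accumulate on the boundary torus, so they all have the same mean curvature $H$ as the torus. The torus is then a limit leaf of an $H$-lamination and is stable by~\cite{MPR}, in contradiction with Theorem~\ref{thm:closed}.

Finally, $Q(F)<0$ on each component of the boundary of an isoperimetric region. If there were two components, a linear combination of the restrictions of $F$ to them would have zero mean and negative index form, which is impossible. This gives item (d).
\end{proof}

\end{document}
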